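\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\range}{\mathrm{range}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Samp}{\mathrm{Samp}}
\newcommand{\Rows}{\mathrm{Rows}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\kn}[1]{\|#1\|_{[k]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Solving Linear Systems with Large Singular Values\\ via Lossless Deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
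\maketitle

\begin{abstract}
Let $Ax=b$ be a consistent $n\times n$ real system in which $k$ singular values exceed a constant multiple of the smallest positive one. We show how to find $\tilde x$ with $\|A\tilde x-b\|\le\epsilon\|b\|$ in expected time
\[
O\big(n^2\log(1/\epsilon)+k^\omega\big),
\]
where $\omega$ is any constant above the exponent of matrix multiplication. No logarithmic factor is hidden, and no information about the spectrum is needed. This improves the bound $\tilde O((n^2+nk^{\omega-1})\log(1/\epsilon))$ of Derezi\'nski and Yang, and the later bound $\tilde O(n^2+k^\omega)$ of Derezi\'nski and Sidford.

A second algorithm handles decaying spectra $\sigma_1\ge\dots\ge\sigma_r>0$. Apart from the $k^\omega$ term, it spends $\tilde O(n^2+\max_{i>k}i^2\sigma_i/\sigma_r)$ time per digit of accuracy. This gives a bound in terms of the $p$-averaged condition number at the endpoint $p=1/2$, where $p>1/2$ was needed before. We also reach the endpoint $p=1/4$ for positive semidefinite systems, and improve $p=2$ to $p=1$ for matrices with sparse rows. The main tool is a subsampled cubic Chebyshev step on an implicit generalized inverse, which can be nested $O(\log n)$ times without losing a constant factor at each level.
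\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A dense $n\times n$ linear system can be solved directly in $O(n^\omega)$ time. If it is well conditioned, conjugate gradient (CG) reaches relative residual $\epsilon$ in $O(n^2\log(1/\epsilon))$ time. Many systems lie between these two cases: a few singular values are large, and the rest are comparable to the smallest one or decay towards it. CG pays one extra iteration for each large singular value \cite{AL86}, so $k$ of them add $O(n^2k)$ to its cost.

Derezi\'nski and Yang \cite{DY24} showed that this price is unnecessary. Their block coordinate method runs in $\tilde O((n^2+nk^{\omega-1})\log(1/\epsilon))$ time. After further progress in \cite{DLNR24,DMY25}, Derezi\'nski and Sidford \cite{DS26} obtained $\tilde O(n^2+k^\omega)$ by recursive preconditioning. They also weakened the assumption on the rest of the spectrum. For a matrix with positive singular values $\sigma_1\ge\dots\ge\sigma_r$ and for $0\le k<r$, define the \emph{$p$-averaged condition number}
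\[
\bar\kappa_{k,p}:=\Big(\frac1{r-k}\sum_{i=k+1}^r\frac{\sigma_i^p}{\sigma_r^p}\Big)^{1/p}.
\]
It is nondecreasing in $p$, so a smaller $p$ gives a stronger guarantee. The full theorem of \cite{DY24} scales with $\bar\kappa_{k,2}^2$. The solver of \cite{DS26} takes $\tilde O(n^2\bar\kappa_{k,p}+k^\omega)$ time for every fixed $p>1/2$. Finding the smallest admissible $p$ is Problem 2.6 in the collection \cite{Simons26}.

Two losses remain in these bounds. Even when the tail is flat, the term $n^2$ carries a polylogarithmic factor that CG does not pay. When the spectrum decays, each level of the recursion has a multiplicative overhead, and the guarantee stops short of $p=1/2$. This paper addresses both:
\begin{quote}
Can large singular values be removed without slowing down the solution of the rest of the system?
\end{quote}

\begin{table}[ht]
\centering
\begin{tabular}{r||c|c|c}
Problem & Earlier bound & This paper & Theorem\\
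\hline\hline
Dense, flat tail & $\tilde O(n^2)$ \cite{DS26} & $O(n^2)$ & \ref{thm:flat}\\
Dense & $\tilde O(n^2\bar\kappa_{k,p})$, $p>1/2$ \cite{DS26} & $\tilde O(n^2\bar\kappa_{k,1/2})$ & \ref{thm:multi}\\
Dense psd & $\tilde O(n^2\sqrt{\bar\kappa_{k,p}})$, $p>1/4$ \cite{DS26} & $\tilde O(n^2\sqrt{\bar\kappa_{k,1/4}})$ & \ref{thm:psd}\\
$\rho$ nonzeros per row & $\tilde O(n\rho\,\bar\kappa_{0,2})$ \cite{LS13} & $\tilde O(n\rho\,\bar\kappa_{0,1})$ & \ref{thm:multi}
\end{tabular}
\caption{Time per digit of accuracy. In the first three rows there is an additional cost of $O(k^\omega)$, which our algorithms pay once.}
\end{table}

\subsection{Main Results}

Throughout, $A\in\R^{n\times n}$ is nonzero, $b\in\range(A)$ and $0<\epsilon\le1/2$. An \emph{$\epsilon$-solution} is a vector $\tilde x$ with $\|A\tilde x-b\|\le\epsilon\|b\|$. We fix any constant $\omega\le3$ strictly above the exponent of matrix multiplication; by \cite{OpenAI26} (see also \cite{Pass26}), any $\omega>9/4$ will do. The notation $\tilde O$ hides powers of $\log n$ only. Our algorithms receive only $A$, $b$ and $\epsilon$, and their output is always correct.

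\begin{theorem}[Dense linear system, simplified Theorem \ref{thm:flat}]\label{t:flat}
If $k$ singular values of $A$ exceed $C\sigma_r$ for a constant $C\ge1$, then an $\epsilon$-solution can be found in expected time
\[
O\big(n^2\log(1/\epsilon)+k^\omega\big).
\]
\end{theorem}

\begin{remark}
The first term is the cost of CG on a system with no large singular values, and the second is the cost of one $k\times k$ inversion. For constant $\epsilon$ and $k\le n^{0.888}$ the running time is $O(n^2)$, which is linear in the input size.
\end{remark}

\paragraph{Decaying spectra.}
The second algorithm is charged only for the single worst scale of the spectrum.

\begin{theorem}[Endpoint exponents, simplified Theorem \ref{thm:multi}]\label{t:multi}
For every $0\le k<r$, an $\epsilon$-solution can be found in expected time
\[
\tilde O\big(n^2\,\bar\kappa_{k,1/2}\log(1/\epsilon)\big)+O(k^\omega).
\]
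If every row of $A$ has at most $\rho$ nonzeros, the expected time is also $\tilde O(n\rho\,\bar\kappa_{0,1}\log(1/\epsilon))$.
\end{theorem}

For example, a dense system with $\sigma_i=i^{-2}$ takes $\tilde O(n^2)$ time per digit. For each fixed $p>1/2$, the bound of \cite{DS26} on this input is $n^{2+c}$ with $c=c(p)>0$. Since $c(p)\to0$ as $p\to1/2$, our gain here is subpolynomial. For sparse rows the gain is polynomial. If $\rho=O(1)$ and $\sigma_i=1/i$, we need $\tilde O(n)$ time per digit, while the bound of \cite{LS13} is $\tilde O(n^{3/2})$.

\paragraph{Positive semidefinite systems.}
For a positive semidefinite (psd) matrix the construction can be run on $A^{1/2}$ without computing it.

\begin{theorem}[PSD linear system, simplified Theorem \ref{thm:psd}]\label{t:psd}
If $A$ is psd, then for every $0\le k<r$ an $\epsilon$-solution can be found in expected time
\[
\tilde O\big(n^2\sqrt{\bar\kappa_{k,1/4}}\,\log(1/\epsilon)\big)+O(k^\omega).
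\]
\end{theorem}

\paragraph{Scope of the results.}
Section \ref{s:ls} extends the bounds for general dense matrices to inconsistent systems. Section \ref{s:barrier} shows that lowering either exponent in Theorem \ref{t:multi} would give an $\tilde O(m^2\kappa^{1-c})$ time solver for all dense $m\times m$ systems with singular values in $[1,\kappa]$. Thus $1/2$ and $1$ are the smallest exponents that can be reached without polynomially improving on the worst case of CG. This is a reduction and not a lower bound. We do not remove the polylogarithmic factors for $p<2$. As in \cite{DY24}, we count operations in exact arithmetic, and we do not analyze rounding errors.

\subsection{Our Techniques}

Both algorithms work with an implicit matrix $Z$ and its \emph{residual} $B=A-AZA$. We call passing from $A$ to $B$ \emph{deflation}. If $\|B\|\le\sigma_r/2$, then iterative refinement with $Z$ halves the error at each step. There are three ingredients.

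\textbf{1. Deflating the outliers once.} We start from a generalized Nystr\"om approximation, which requires one pseudoinverse of dimension roughly $k$. Its residual has Frobenius norm $O(\|A-A_k\|_F)$ and spectral norm $O(\|A-A_k\|_F/\sqrt k)$. From then on the size of the top $k$ singular values plays no role.

\textbf{2. Removing the logarithms.} Suppose that the tail is flat and $\sigma_r=1$. The residual may still have norm about $\sqrt{n/k}$, so an accelerated method needs about $\sqrt{n/k}$ steps. However, its Frobenius norm is small enough that each step needs only about $\sqrt{nk}$ random rows. In total the method reads $O(n)$ rows per digit. There is no recursion, and the analysis of the iteration uses only second moments. Concentration is needed only for sketches of dimension polynomially smaller than $n$, and these can have $O(1)$ nonzeros per column.

\textbf{3. Removing the loss per level.} The polynomial $x-\frac43x^3$ maps $[0,1]$ into $[-\frac13,\frac13]$. Hence, if $\|B\|\le\lambda$, the matrix $B-\frac{4}{3\lambda^2}BB^\top B$ has norm at most $\lambda/3$. It is the residual of a new $Z$ that can be applied with exactly three calls to the old one. The gain in norm therefore equals the growth in the number of calls. We subsample the two inner indices of $BB^\top B$, so that the new level touches only a small submatrix of $A$, and lose only a factor $1+O(1/\log n)$. The danger is that the sampling noise inflates the lower part of the spectrum, which determines the later sample sizes. We rule this out by showing that, for any fixed projection $P$, a step almost does not increase $\E\|PB\|_F^2$.

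\subsection{Background and Related Work}

\textbf{Linear systems with large singular values.} Derezi\'nski, LeJeune, Needell and Rebrova \cite{DLNR24} accelerated the method of \cite{DY24}. Derezi\'nski, Musco and Yang \cite{DMY25} obtained $\tilde O(n^{2.065}+k^\omega)$ with several levels of sketched preconditioners. The closest work is \cite{DS26}. The plan of solving a system through a chain of ever smaller sketches, with the smaller ones used more often, comes from there. In the matrix-vector model, $\Omega(k+(\sigma_{k+1}/\sigma_r)\log(1/\epsilon))$ products are necessary \cite{DEM26}, so all of these results need access to the entries of $A$.

\textbf{Stochastic solvers.} Lee and Sidford \cite{LS13} obtained averaged condition numbers by accelerating coordinate descent and the Kaczmarz method. Our first algorithm uses the variance reduction of Johnson and Zhang \cite{JZ13} and the anchored momentum of Allen-Zhu's Katyusha \cite{AZ17}, whose minibatch analysis already separates the roles of the spectral and Frobenius norms. Its first epoch is an accelerated minibatch method in the manner of \cite{CSSS11}. Our contribution here is to apply these methods to the deflated matrix. We include a short proof because we need a bound with no logarithmic factor.

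\textbf{Multilevel methods.} Nested Chebyshev iterations are classical in multilevel preconditioning \cite{AV89} and in Laplacian solvers \cite{ST14}. Composition of Chebyshev polynomials also underlies the scaled Newton iteration for generalized inverses of Pan and Schreiber \cite{PS91}, which multiplies full matrices.

\textbf{Sketching and sampling.} The initial approximation is from \cite{CW09}; see also \cite{HMT11,Nak20}. We use the sparse embeddings of Nelson and Nguyen \cite{NN13} as analyzed by Cohen \cite{Coh16}, and a blocking argument of the kind used in \cite{CNW16}. Sampling by the norms of the current residual goes back to \cite{DRVW06}, and CUR approximations are built up from successive residuals in \cite{PPNM25}. Those methods project onto, or invert, the sampled part of the matrix. Our levels can have dimension close to $n$, so we cannot afford to do so.

\section{Preliminaries}

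\paragraph{Problem setup and notation.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $X_{j,:}$ and $X_{:,j}$ for rows and columns, and $X^\dagger$ for the pseudoinverse. We set $\sigma_i=0$ for $i>r$, let $A_i$ be a best approximation of $A$ of rank at most $i$, and put
\[
\tail_i:=\|A-A_i\|_F^2=\sum_{j>i}\sigma_j^2,
\qquad
\kn{X}:=\big(k\|X\|^2+\|X\|_F^2\big)^{1/2}.
\]
The latter is a norm. It is invariant under transposition and satisfies $\kn{PXQ}\le\|P\|\kn{X}\|Q\|$.

Arithmetic, square roots, comparisons and draws of a standard random number have unit cost. We fix $\omega'$ strictly between the exponent of matrix multiplication and $\omega$. The pseudoinverse of a matrix with at most $s$ rows and columns can be computed in $O(s^{\omega'})$ time from a rank factorization \cite{IMH82}. Constants may depend on $\omega$, and we assume that $n$ exceeds a sufficiently large constant. \emph{With high probability} (w.h.p.) means with probability $1-O(n^{-2})$.

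\paragraph{Residuals.}
Let $B=A-AZA$ and $x^*=A^\dagger b$, so that $\|x^*\|\le\|b\|/\sigma_r$. For every $w\in\R^n$,
\begin{equation}\label{eq:res}
b-A\big(w+Z(b-Aw)\big)=(I-AZ)A(x^*-w)=B(x^*-w).
\end{equation}
In particular, if $\|B\|\le\sigma_r/2$, then $\|b-AZb\|\le\|b\|/2$ for all $b\in\range(A)$.

\paragraph{Subspace embeddings.}
We use the following case of Cohen's theorem.

\begin{lemma}[\cite{Coh16}]\label{lem:ose}
For $1\le d\le n$ and $2<\beta\le n$ there is a random sparse sign matrix $\Pi$, suitably scaled, with $n$ columns, $O(\beta d\log n)$ rows and $O(\log n/\log\beta)$ nonzeros per column, with the following property. For each fixed subspace of dimension at most $d$, with probability at least $1-n^{-3}$, all $x$ in the subspace satisfy $\frac12\|x\|\le\|\Pi x\|\le\frac32\|x\|$.
\end{lemma}

We call $\Pi$ a $(d,\beta)$-embedding. If $d>n$, or if $\Pi$ would have more than $n$ rows, we take $\Pi=I$.

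\begin{lemma}\label{lem:dilate}
Let $X\in\R^{n\times n}$ be fixed and let $\Pi$ be a $(d,\beta)$-embedding with $d\ge k\ge1$. Then w.h.p.\ $\|\Pi X\|\ge\frac12\|X\|$ and $\kn{\Pi X}\le3\kn{X}$.
\end{lemma}
\begin{proof}
Split the singular value decomposition of $X$ into consecutive groups of at most $k$ terms, $X=X^{(1)}+X^{(2)}+\cdots$, all but the last of size $k$. W.h.p.\ $\Pi$ embeds the range of every group. This gives the first claim and $\|\Pi X\|_F^2\le\frac94\|X\|_F^2$. The groups have orthogonal row spaces, and $k\|X^{(j+1)}\|^2\le\|X^{(j)}\|_F^2$. Hence $k\|\Pi X\|^2\le\frac94\sum_jk\|X^{(j)}\|^2\le\frac94\kn{X}^2$. Adding the two bounds gives $\kn{\Pi X}^2\le\frac92\kn{X}^2$.
\end{proof}

\paragraph{Norm estimates.}
For a matrix $X\in\R^{n\times n}$, draw a fresh $(1,\beta)$-embedding $\Pi$ and define the vector $\Rows(X)$ by $\Rows(X)_j=4\|(X\Pi^\top)_{j,:}\|^2$. By Lemma \ref{lem:ose}, w.h.p.
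\begin{equation}\label{eq:rows}
\|X_{j,:}\|^2\le\Rows(X)_j\le9\|X_{j,:}\|^2\qquad\text{for all }j.
\end{equation}
For $\beta=3$ this takes $O(\log n)$ products of $X$ with a vector. We also use the power method with a random start. For a matrix $X$ with $n$ columns, it makes $O(\log n)$ products with $X$ and $X^\top$ and w.h.p.\ returns a number in $[\|X\|,2\|X\|]$ \cite{KW92}.

\paragraph{Diagonal sampling matrices.}
Set
\[
L=\lceil\log_3(600n^3)\rceil,\qquad\eta=\frac1{8L},\qquad\theta=36\eta^{-2}\ln n.
\]
Given $u\in\R^n_{\ge0}$ and $\lambda>0$, let $\pi_j=\min\{1,\theta u_j/\lambda^2\}$. We write $G\sim\Samp(u,\lambda)$ for the diagonal matrix with independent entries, where $G_{jj}=1/\pi_j$ with probability $\pi_j$ and $G_{jj}=0$ otherwise.

\begin{lemma}\label{lem:samp}
Let $C$ have $n$ rows and at most $2n$ columns. Suppose that $\|C\|\le2\lambda$ and $u_j\ge\|C_{j,:}\|^2$ for all $j$. If $G\sim\Samp(u,\lambda)$, then w.h.p.
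\[
\|C^\top(G-I)C\|\le\eta\lambda^2\qquad\text{and}\qquad\nnz(G)=\tilde O\Big(1+\lambda^{-2}\sum_ju_j\Big).
\]
\end{lemma}
\begin{proof}
The matrices $X_j=(G_{jj}-1)C_{j,:}^\top C_{j,:}$ are independent and centered, and they vanish unless $0<\pi_j<1$. They satisfy $\|X_j\|\le\lambda^2/\theta$ and $\sum_j\E X_j^2\preceq(\lambda^2/\theta)C^\top C\preceq(4\lambda^4/\theta)I$. By the matrix Bernstein inequality \cite[Theorem 1.4]{Tro12},
\[
\Pr\Big\{\Big\|\sum_jX_j\Big\|>\eta\lambda^2\Big\}\le4n\exp\Big(-\frac{\eta^2\theta/2}{4+\eta/3}\Big)\le4n^{-3}.
\]
The bound on $\nnz(G)$ is the scalar Chernoff bound.
\end{proof}

\section{Main Algorithms}\label{s:alg}

Both algorithms begin with the same \emph{initial deflation}, with parameters $k\ge1$ and $\beta$. Draw a $(2k,\beta)$-embedding $S$. Draw an independent $(d,\beta)$-embedding $R$, where $d$ is the number of rows of $S$. Define
\begin{equation}\label{eq:Z0}
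Z_0:=S^\top(RAS^\top)^\dagger R,\qquad B_0:=A-AZ_0A.
\end{equation}
Both embeddings have at most $s_0=\min\{n,O(\beta^2k\log^2n)\}$ rows. We store $AS^\top$, $RA$, $RAS^\top$ and $(RAS^\top)^\dagger$. Computing them takes $O((\nnz(A)+n)(\log n/\log\beta)^2+s_0^{\omega'})$ time. The matrices $Z_0$ and $B_0$ are never formed.

\subsection{Accelerated Solver}

Algorithm \ref{alg:acc} approximately minimizes $\|B_0(w-x^*)\|$ and then applies \eqref{eq:res}. The full solver calls it $O(\log(1/\epsilon))$ times and chooses $k$ and $h$ by doubling, as described in Section \ref{s:pf-flat}.

\begin{algorithm}[!ht]
\caption{Accelerated row sampling on the deflated system.}\label{alg:acc}
\begin{algorithmic}[1]
\State \textbf{Input:} $A$, $b$, $k$, $Z_0$ and $B=B_0$ from \eqref{eq:Z0}, bound $\lambda$, weights $u$ with $U=\sum_ju_j>0$, number of epochs $h$;
\State $\ell\gets\lceil\sqrt{n/k}\,\rceil$, \ $m\gets\lceil n/\ell\rceil$, \ $D\gets2\lambda^2+4\ell U/m$;
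\State $c\gets b-AZ_0b$, \ $w,y,z\gets0$, \ $\Psi\gets0$;
\For{$q=1,\dots,h$}
\State $\Gamma\gets\Psi/2$, \ $\xi\gets\Psi/(2\ell)$;
\State $v\gets0$ if $q=1$, else $v\gets Bw-c$; \ store $B^\top v$; \Comment{$O(n^2)$ time.}
\For{$j=1,\dots,\ell$}
\State $a\gets j/D$ if $q=1$, else $a\gets\sqrt{\Psi/D}$;
\State $\Lambda\gets a+\xi+\Gamma$, \ $x\gets(az+\xi w+\Gamma y)/\Lambda$;
\State Draw $i_1,\dots,i_m$ independently with $\Pr\{i\}=u_i/U$; \ $H\gets\frac Um\sum_{l}e_{i_l}e_{i_l}^\top/u_{i_l}$;
\State $g\gets B^\top v+B^\top H(Bx-c-v)$; \Comment{$O(n(m+s_0))$ time.}
\State $z\gets z-ag$, \ $y\gets x-(a^2/\Lambda)g$, \ $\Gamma\gets\Lambda$;
\EndFor
\State $w\gets y$, \ $\Psi\gets\Gamma$;
\EndFor
\State \Return $\hat x=w+Z_0(b-Aw)$;
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Accelerated solver]\label{thm:flat}
There is an algorithm that, given $A$, $b\in\range(A)$ and $\epsilon$, returns an $\epsilon$-solution, and whose expected running time is
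\[
O\big(n^2\,\bar\kappa_{k,2}\log(1/\epsilon)+k^\omega\big)\qquad\text{for every }0\le k<r.
\]
\end{theorem}

Theorem \ref{t:flat} follows, because $\bar\kappa_{k,2}\le C$ under its hypothesis.

\subsection{Multilevel Solver}

Algorithm \ref{alg:multi} improves $Z_0$ until iterative refinement converges. The matrices $Z_t$, $B_t:=A-AZ_tA$ and $M_t$ are all implicit.

\begin{algorithm}[!ht]
\caption{Multilevel deflation by sampled Chebyshev steps. All embeddings use $\beta=3$.}\label{alg:multi}
\begin{algorithmic}[1]
\State \textbf{Input:} $A$, $b$, $k\ge1$, $\epsilon$;
\State Build $Z_0$ as in \eqref{eq:Z0}, and find $\lambda_0\in[\|B_0\|,2\|B_0\|]$ by the power method;
\For{$t=0,1,\dots,L$}
\State $x\gets0$;
\For{$j=1,\dots,\lceil\log_2(1/\epsilon)\rceil$}
\State $x\gets x+Z_t(b-Ax)$; \ \Return $x$ if it is an $\epsilon$-solution;
\EndFor
\State Draw $H_t\sim\Samp(\Rows(B_t),\lambda_t)$ and let $M_t=B_t^\top H_tB_t$; \Comment{Sample rows.}
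\State Draw $G_t\sim\Samp\big(\Rows(B_t^\top)+\lambda_t^{-2}\Rows(M_t),\,\lambda_t\big)$; \Comment{Sample columns.}
\State $Z_{t+1}\gets Z_t+\frac4{3\lambda_t^2}(I-Z_tA)\,G_tB_t^\top H_t\,(I-AZ_t)$;
\State $\lambda_{t+1}\gets(1+8\eta)\lambda_t/3$;
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Multilevel solver]\label{thm:multi}
Let every row of $A$ have at most $\rho$ nonzeros, and define
\[
W_k:=\max_{i>k}\ i\cdot\min\{i,\rho+k\}\cdot\frac{\sigma_i}{\sigma_r}.
\]
There is an algorithm that, given the nonzero entries of $A$, $b\in\range(A)$ and $\epsilon$, returns an $\epsilon$-solution, and whose expected running time is
\[
\tilde O\big((\nnz(A)+n+W_k)\log(1/\epsilon)\big)+O(k^\omega)\qquad\text{for every }k\ge1.
\]
\end{theorem}

To deduce Theorem \ref{t:multi}, note that $(i-k)\sigma_i^p\le\sum_{j>k}\sigma_j^p$. Therefore
\begin{equation}\label{eq:weak}
\sigma_i/\sigma_r\le(2r/i)^{1/p}\,\bar\kappa_{k,p}\qquad\text{for }i>2k.
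\end{equation}
This gives $W_{2k+1}\le4n^2\bar\kappa_{k,1/2}$ and $W_1\le2n(\rho+1)\bar\kappa_{0,1}$. Theorem \ref{thm:multi} also covers rectangular matrices, by padding with zeros.

\section{Overview of the Analysis}

We state four lemmas and derive Theorems \ref{thm:flat} and \ref{thm:multi} from them. The lemmas are proved in Sections \ref{s:base}--\ref{s:cheb}.

\subsection{Initial Deflation}

The initial deflation controls the spectral and Frobenius norms together.

\begin{lemma}[Initial deflation]\label{lem:base}
W.h.p., $\kn{B_0}\le49\sqrt{\tail_k}$.
\end{lemma}

\subsection{Accelerated Row Sampling}

The same combination of norms governs Algorithm \ref{alg:acc}.

\begin{lemma}[Convergence of Algorithm \ref{alg:acc}]\label{lem:acc}
Algorithm \ref{alg:acc} takes $O(h(n^2+\ell ns_0))$ time. If $b\in\range(A)$, $\lambda\ge\|B\|$ and $u_j\ge\|B_{j,:}\|^2$ for all $j$, then
\[
\E\|b-A\hat x\|^2\le\frac{36(k\lambda^2+U)}{h^2\,n\,\sigma_r^2}\,\|b\|^2.
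\]
\end{lemma}

\subsection{Sampled Chebyshev Steps}

For the analysis of Algorithm \ref{alg:multi}, imagine that all levels are constructed even if it returns early. Part (c) below says that the noise introduced by the earlier levels does not accumulate.

\begin{lemma}[Norms of the residuals]\label{lem:levels}
Condition on $S$, $R$ and on a value $\lambda_0>0$ with $\lambda_0\ge\|B_0\|$. There are events $\cG_0\supseteq\cG_1\supseteq\dots\supseteq\cG_L$ with $\Pr\{\cG_L\}\ge1-O(L/n^2)$ such that:
\begin{enumerate}
\item[(a)] on $\cG_t$, we have $\|B_t\|\le\lambda_t$;
\item[(b)] on $\cG_{t+1}$, we have $\nnz(G_t)+\nnz(H_t)=\tilde O(1+\|B_t\|_F^2/\lambda_t^2)$;
\item[(c)] for every integer $i\ge0$, we have $\E\big[\mathbf 1_{\cG_t}\|B_t\|_F^2\big]\le(i+s_0)\lambda_t^2+2\,\tail_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Cost of a product]\label{lem:apply}
Let $s_t=s_0+\sum_{j<t}(\nnz(G_j)+\nnz(H_j))$ and $N_t=s_t\min\{s_t,\rho+s_0\}$. After $\tilde O(\nnz(A)+n+s_0^2)$ preprocessing per level, $Z_t$ and $Z_t^\top$ can be applied to a vector in time
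\[
\tilde O(n)+O\Big(\sum_{j=0}^t3^{t-j}N_j\Big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:flat}}\label{s:pf-flat}

Let $\gamma=(\omega-\omega')/24$ and $\beta=n^\gamma$, so that all embeddings have $O(1)$ nonzeros per column. The solver makes independent attempts with $h=1,2,4,\dots$ and stops at the first one that yields an $\epsilon$-solution. The attempt with parameter $h$ uses the rank
\[
k_h=\big\lceil(hn^2\log_2(1/\epsilon))^{1/\omega}\big\rceil\ge n^{2/3}.
\]
If $k_h>n^{1-8\gamma}$, it computes $A^\dagger b$ directly in time $O(n^{\omega'})=O(k_h^\omega)$. Otherwise it does the following.
\begin{enumerate}
\item Build $Z_0$ with rank parameter $k_h$, and compute $u=\Rows(B_0)$. If $u=0$, propose $Z_0b$ and end the attempt.
\item Draw a $(k_h,\beta)$-embedding $\Pi'$. Let $\lambda$ be twice the power method estimate of $\|\Pi'B_0\|$.
\item Starting from $x=0$, repeat $\lceil\log_2(10/\epsilon)\rceil$ times: run Algorithm \ref{alg:acc} with $h$ epochs on the right-hand side $b-Ax$, and add its output to $x$. Propose $x$.
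\end{enumerate}

\emph{Cost of an attempt.} We have $s_0=O(k_hn^{3\gamma})=O(n^{1-5\gamma})$. Since $n\le k_h^{3/2}$, we get $s_0^{\omega'}=O(k_h^{\omega'+14\gamma})=O(k_h^\omega)$. So the initial deflation costs $O(n^2+k_h^\omega)$. To compute $u$ we form
\[
B_0\Pi^\top=A\Pi^\top-(AS^\top)(RAS^\top)^\dagger(RA)\Pi^\top,
\]
where $\Pi$ has $O(n^\gamma\log n)$ rows. The first term takes $O(n^2)$ time. The second takes $O(ns_0)$ time per column, which is $o(n^2)$ in total. In step 2 we form $\Pi'A$ in $O(n^2)$ time. After that, a product with $\Pi'B_0=(\Pi'A)(I-Z_0A)$ or its transpose takes $O(n^{2-5\gamma})$ time, so the power method costs $o(n^2)$. Finally, $\ell s_0=O(\sqrt{nk_h}\,n^{3\gamma})=O(n)$, so each call in step 3 costs $O(hn^2)$ by Lemma \ref{lem:acc}. In all cases the attempt takes $O(hn^2\log(1/\epsilon))$ time.

\emph{Success of an attempt.} Fix $0\le k<r$. Suppose that $k_h\ge k$ and $h\ge C'\bar\kappa_{k,2}$ for a large constant $C'$. By Lemmas \ref{lem:dilate} and \ref{lem:base} and by \eqref{eq:rows}, w.h.p.\ the hypotheses of Lemma \ref{lem:acc} hold and
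\[
k_h\lambda^2+U=O\big(\|B_0\|_{[k_h]}^2\big)=O(\tail_k)=O(n\,\bar\kappa_{k,2}^2\,\sigma_r^2).
\]
If $u=0$ on this event, then $B_0=0$ and $Z_0b$ is an exact solution. Otherwise, each call in step 3 reduces the expected squared residual by a factor of at least $4$. At the end, $\E\|b-Ax\|^2\le\epsilon^2\|b\|^2/100$. By Markov's inequality, the attempt succeeds with overall probability at least $0.9$.

The first $h$ that meets both conditions satisfies $hn^2\log(1/\epsilon)=O(n^2\bar\kappa_{k,2}\log(1/\epsilon)+k^\omega)$. The cost bounds double from one attempt to the next, and from this $h$ on each attempt fails with probability at most $0.1$. Summing the two geometric series proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:multi}}\label{s:pf-multi}

Algorithm \ref{alg:multi} is invariant under scaling, so assume $\sigma_r=1$. We first show that if $W_k\le n^3$, then with probability at least $3/4$ it returns an $\epsilon$-solution within time
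\begin{equation}\label{eq:onerun}
\tilde O\big((\nnz(A)+n+W_k)\log(1/\epsilon)+k^{\omega'}\big).
\end{equation}
Here $s_0=\tilde O(k)$. Condition on the initial deflation and the power method being successful. If $k\ge r$, then $B_0=0$ and the first refinement step is exact. So let $k<r$, and write $W=W_k$ and $\phi(i)=i\min\{i,\rho+k\}$. Note that $\phi(k)=k^2\le W$.

\emph{The tails of $A$.} Since $\phi(j)/j$ is nondecreasing, for $j>i\ge k$ we have $\sigma_j\le W/\phi(j)\le(W/\phi(i))\cdot i/j$. Summing the squares and using $\sum_{j>i}j^{-2}\le1/i$ gives
\begin{equation}\label{eq:tail}
\tail_i\le i\,\big(W/\phi(i)\big)^2\qquad\text{for }i\ge k.
\end{equation}
By Lemma \ref{lem:base}, $\lambda_0\le98\sqrt{\tail_k/k}\le98W/\phi(k)$. Since $(1+8\eta)^L\le e$, we also have
\begin{equation}\label{eq:lossless}
3^{t-j}\le e\,\lambda_j/\lambda_t\qquad\text{for }0\le j\le t\le L.
\end{equation}
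(If $\lambda_0=0$, then again $B_0=0$ and we are done.) In particular, $\lambda_L\le98e\,n^33^{-L}<1/2$. Let $T\le L$ be the first index with $\lambda_T\le1/2$. On $\cG_L$ the algorithm returns no later than level $T$, by Lemma \ref{lem:levels}(a) and \eqref{eq:res}.

\emph{The sizes of the levels.} For $t<T$, let $i_t$ be the least integer $i\ge k$ with $\phi(i)\lambda_t\ge W$. These integers are nondecreasing in $t$ and are determined by $\lambda_0$. They satisfy
\begin{equation}\label{eq:it}
\phi(i_t)\le98W/\lambda_t.
\end{equation}
Indeed, if $i_t=k$ this follows from $\lambda_t\le\lambda_0$, and otherwise $\phi(i_t)\le4\phi(i_t-1)<4W/\lambda_t$.

By \eqref{eq:tail}, $\tail_{i_t}\le i_t\lambda_t^2$. Apply Lemma \ref{lem:levels}(c) with $i=i_t$, Markov's inequality and a union bound. With probability at least $0.9-O(L/n^2)$, the event $\cG_L$ holds and
\[
\|B_t\|_F^2\le10L(3i_t+s_0)\lambda_t^2\qquad\text{for all }t<T.
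\]
Lemma \ref{lem:levels}(b) then gives $s_{t+1}=\tilde O(i_t)$. Hence $N_{t+1}=\tilde O(\phi(i_t))=\tilde O(W/\lambda_t)$ by \eqref{eq:it}. Moreover, $N_0=\tilde O(\phi(k))$, which is both $\tilde O(W)$ and $\tilde O(W/\lambda_0)$.

\emph{The running time.} For $1\le t\le T$ we have $\lambda_{t-1}>1/2$, so \eqref{eq:lossless} gives $3^{t-1-j}\le2e\lambda_j$ for $j<t$. Therefore
\[
\sum_{j=0}^t3^{t-j}N_j\le6e\lambda_0N_0+\sum_{j=0}^{t-1}2e\lambda_jN_{j+1}=\tilde O(W).
\]
By Lemma \ref{lem:apply}, for every $t\le T$ a product with $Z_t$, $B_t$, $M_t$ or their transposes takes $\tilde O(\nnz(A)+n+W)$ time. Each level makes $O(\log n+\log(1/\epsilon))$ such products. This proves \eqref{eq:onerun}.

\emph{Removing the knowledge of $k$.} For time budgets $1,2,4,\dots$, run Algorithm \ref{alg:multi} afresh for every power of two $k\le2n$, and abort each run when it exhausts the budget. Stop at the first $\epsilon$-solution. For any of these $k$ with $W_k\le n^3$, each budget above \eqref{eq:onerun} succeeds with probability at least $3/4$. So the expected time is $O(\log n)$ times \eqref{eq:onerun}. Rounding $k$ up to a power of two at most doubles $W_k$. The cases $W_k>n^3$ and $k>n$ are covered by a run whose rank parameter is at least $n$, which takes $\tilde O(n^{\omega'})$ time. Finally, $\tilde O(k^{\omega'})=O(k^\omega+n)$. \qed

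\section{Initial Deflation}\label{s:base}

\begin{proof}[Proof of Lemma \ref{lem:base}]
Let $E=A-A_{2k}$. Then $\kn{E}^2=k\sigma_{2k+1}^2+\tail_{2k}\le\tail_k$. Let the columns of $V$ and $Q$ be orthonormal bases of the row space of $A_{2k}$ and of $\range(AS^\top)$, respectively. Put $A_\perp=(I-QQ^\top)A$.

W.h.p.\ $S$ embeds $\range(V)$, so $V^\top S^\top$ has a right inverse $Y$ with $\|Y\|\le2$. Then $AS^\top YV^\top=A_{2k}+ES^\top YV^\top$. The projection $I-QQ^\top$ annihilates the left side, so
\[
A_\perp=(I-QQ^\top)(E-ES^\top YV^\top).
\]
Lemma \ref{lem:dilate}, applied to $E^\top$, gives w.h.p.
\begin{equation}\label{eq:range}
\kn{A_\perp}\le\kn{E}+2\kn{ES^\top}\le7\sqrt{\tail_k}.
\end{equation}

Now fix $S$. W.h.p.\ $R$ embeds $\range(Q)$, so $RQ$ has full column rank and $\|(RQ)^\dagger\|\le2$. Write $AS^\top=QX$, where $X$ has full row rank. Then $(RQX)^\dagger=X^\dagger(RQ)^\dagger$, and hence $AZ_0=Q(RQ)^\dagger R$. This matrix fixes $\range(Q)$ pointwise, so
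\[
B_0=(I-AZ_0)A_\perp=A_\perp-Q(RQ)^\dagger RA_\perp.
\]
Since $R$ is independent of $A_\perp$, Lemma \ref{lem:dilate} gives w.h.p.\ $\kn{B_0}\le7\kn{A_\perp}$.
\end{proof}

\section{Accelerated Row Sampling}\label{s:acc}

Let $f(x)=\frac12\|Bx-c\|^2$ and $\nu=U/m$. Since $c=(I-AZ_0)Ax^*=Bx^*$, we have $f(x^*)=0$. Note that $D=2\lambda^2+4\nu\ell$, and that the scalars $a,\xi,\Gamma,\Lambda,\Psi$ do not depend on the sampled rows.

\subsection{One Step}

\begin{lemma}\label{lem:step}
Under the hypotheses of Lemma \ref{lem:acc}, every inner step $(y,z)\mapsto(y^+,z^+)$ satisfies, conditionally on the past,
\[
\E\Big[\Lambda f(y^+)+\tfrac12\|z^+-x^*\|^2\Big]\le\Gamma f(y)+\xi f(w)+\tfrac12\|z-x^*\|^2.
\]
\end{lemma}
\begin{proof}
Write $\nabla=\nabla f(x)$. Rows with $u_i=0$ are zero rows of $B$, so $\E g=\nabla$. The $m$ samples are independent, and thus
\[
V:=\E\|g-\nabla\|^2\le\frac1m\sum_{i:\,u_i>0}\frac U{u_i}\|B_{i,:}\|^2(Bx-c-v)_i^2\le\nu\|Bx-c-v\|^2.
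\]
We claim that $\lambda^2a^2\le\Lambda$. In the first epoch, $\Lambda=j(j+1)/(2D)$ and $\lambda^2a^2\le j^2/(2D)$. In later epochs, $\lambda^2a^2\le\Psi/2\le\Lambda$. As $\|B\|\le\lambda$, it follows that
\begin{align*}
\E\,\Lambda f(y^+)&\le\Lambda f(x)-a^2\|\nabla\|^2+\tfrac{a^2}2\E\|g\|^2,\\
\E\,\tfrac12\|z^+-x^*\|^2&=\tfrac12\|z-x^*\|^2+a\langle\nabla,x^*-z\rangle+\tfrac{a^2}2\E\|g\|^2.
\end{align*}
The right sides add up to $\frac12\|z-x^*\|^2+\Lambda f(x)+a\langle\nabla,x^*-z\rangle+a^2V$. By the definition of $x$,
\[
a(x^*-z)=a(x^*-x)+\xi(w-x)+\Gamma(y-x).
\]
For every $x'$ we have $f(x)+\langle\nabla,x'-x\rangle=f(x')-\frac12\|B(x'-x)\|^2$. Using this for $x'=x^*,w,y$ gives
\[
\Lambda f(x)+a\langle\nabla,x^*-z\rangle\le\Gamma f(y)+\xi f(w)-\tfrac a2\|B(x-x^*)\|^2-\tfrac\xi2\|B(x-w)\|^2.
\]
It remains to absorb $a^2V$ into one of the two negative terms. In the first epoch, $V\le\nu\|B(x-x^*)\|^2$ and $a^2\nu\le a\nu\ell/D\le a/2$. In later epochs, $V\le\nu\|B(x-w)\|^2$ and $a^2\nu=\Psi\nu/D\le\Psi/(4\ell)=\xi/2$.
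\end{proof}

\subsection{Proof of Lemma \ref{lem:acc}}

An epoch starts with $y=w$ and $\Gamma+\ell\xi=\Psi$. Summing Lemma \ref{lem:step} over its $\ell$ steps shows that $\E[\Psi f(w)+\frac12\|z-x^*\|^2]$ does not increase from one epoch to the next. Initially it equals $\frac12\|x^*\|^2$.

Let $\psi_q$ be the value of $\Psi D/\ell^2$ after epoch $q$. Then $\psi_1\ge1/2$. Each later epoch adds $\ell\sqrt{\Psi/D}$ to $\Psi$, so $\psi_{q+1}=\psi_q+\sqrt{\psi_q}$. By induction, $\psi_q\ge q^2/9$. Together with \eqref{eq:res}, this gives
\[
\E\|b-A\hat x\|^2=2\,\E f(w)\le\frac{9D}{h^2\ell^2}\|x^*\|^2\le\frac{18k\lambda^2+36U}{h^2n}\cdot\frac{\|b\|^2}{\sigma_r^2},
\]
where we used $\ell^2\ge n/k$ and $m\ell\ge n$.

For the running time, write $B=AF$ with $F=I-S^\top(RAS^\top)^\dagger(RA)$. A product with $F$ or $F^\top$ takes $O(ns_0)$ time. The vector $B^\top H(Bx-c-v)=F^\top A^\top H(AFx-c-v)$ involves at most $m$ rows of $A$. So an inner step takes $O(n(m+s_0))$ time. Since $m\ell=O(n)$, an epoch takes $O(n^2+\ell ns_0)$ time. \qed

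\section{Sampled Chebyshev Steps}\label{s:cheb}

Since $A(I-Z_tA)=(I-AZ_t)A=B_t$, the update in Algorithm \ref{alg:multi} acts on residuals by
\begin{equation}\label{eq:update}
B_{t+1}=B_t-\frac4{3\lambda_t^2}B_tG_tB_t^\top H_tB_t=B_t\Big(I-\frac4{3\lambda_t^2}G_tM_t\Big).
\end{equation}

\subsection{One Level}

\begin{lemma}\label{lem:cubic}
Let $B\in\R^{n\times n}$ satisfy $\|B\|\le\lambda$. Let $M$ be psd with $\|M-B^\top B\|\le\eta\lambda^2$, and let $u_j\ge\|B_{:,j}\|^2+\lambda^{-2}\|M_{j,:}\|^2$ for all $j$. Draw $G\sim\Samp(u,\lambda)$ and set $B^+=B(I-\frac4{3\lambda^2}GM)$. Then:
\begin{enumerate}
\item[(i)] w.h.p., $\|B^+\|\le(1+8\eta)\lambda/3$ and $\nnz(G)=\tilde O(1+\lambda^{-2}\sum_ju_j)$;
\item[(ii)] for every fixed matrix $P$, we have $\E\|PB^+\|_F^2\le(1+2/\theta)\|PB\|_F^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=4/(3\lambda^2)$, and note that $\|M\|\le(1+\eta)\lambda^2$.

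(i) The $n\times2n$ matrix $C=[\,B^\top\ \ M/\lambda\,]$ satisfies the hypotheses of Lemma \ref{lem:samp}. This gives the bound on $\nnz(G)$. It also gives $\|B(G-I)M\|\le\eta\lambda^3$, because $B(G-I)M/\lambda$ is a block of $C^\top(G-I)C$. Now
\[
B^+=B(I-\alpha B^\top B)-\alpha B(M-B^\top B)-\alpha B(G-I)M.
\]
The first term has norm at most $\lambda\max_{0\le x\le1}|x-\frac43x^3|=\lambda/3$. Each of the other two has norm at most $\frac43\eta\lambda$.

(ii) Let $X=PB$. Then
\[
PB^+=X(I-\alpha M)-\alpha\sum_j(G_{jj}-1)X_{:,j}M_{j,:}.
\]
The summands are independent and centered, and they vanish unless $0<\pi_j<1$. For such $j$,
\[
\E(G_{jj}-1)^2\,\|M_{j,:}\|^2\le\|M_{j,:}\|^2/\pi_j\le\lambda^4/\theta.
\]
Also $\|I-\alpha M\|\le1$, since $0\preceq\alpha M\preceq2I$. Hence
\[
\E\|PB^+\|_F^2\le\|X\|_F^2+\frac{\alpha^2\lambda^4}\theta\sum_j\|X_{:,j}\|^2\le\Big(1+\frac2\theta\Big)\|X\|_F^2.\qedhere
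\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:levels}}

Let $\cG_0$ be the sure event. Given $\cG_t$, let $\cG_t'\subseteq\cG_t$ be the event that, in addition, the three estimates $\Rows(\cdot)$ at level $t$ satisfy \eqref{eq:rows}, and $H_t$ satisfies the conclusions of Lemma \ref{lem:samp} with $C=B_t$. This event is determined before $G_t$ is drawn. On it, the hypotheses of Lemma \ref{lem:cubic} hold for $B_t$, $M_t$ and $\lambda_t$. Let $\cG_{t+1}\subseteq\cG_t'$ be the event that conclusion (i) of that lemma holds too.

Part (a) follows by induction from \eqref{eq:update}, and each level loses probability $O(n^{-2})$.

For (b), Lemma \ref{lem:samp} and \eqref{eq:rows} give $\nnz(H_t)=\tilde O(1+\|B_t\|_F^2/\lambda_t^2)$. The matrix $M_t$ has rank at most $\nnz(H_t)$ and norm at most $2\lambda_t^2$, so $\|M_t\|_F^2\le4\lambda_t^4\,\nnz(H_t)$. The weights used for $G_t$ thus sum to at most $9\|B_t\|_F^2+36\lambda_t^2\,\nnz(H_t)$. This gives the bound on $\nnz(G_t)$.

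For (c), let $P$ be the orthogonal projection onto the complement of $\range(A_i)+\range(AS^\top)$. Then $PB_0=PA=P(A-A_i)$, so $\|PB_0\|_F^2\le\tail_i$. Condition on everything drawn before $G_t$, and use Lemma \ref{lem:cubic}(ii) on $\cG_t'$:
\[
\E\big[\mathbf 1_{\cG_{t+1}}\|PB_{t+1}\|_F^2\big]\le\E\big[\mathbf 1_{\cG_t'}\|PB_{t+1}\|_F^2\big]\le\Big(1+\frac2\theta\Big)\E\big[\mathbf 1_{\cG_t}\|PB_t\|_F^2\big].
\]
Since $(1+2/\theta)^L\le2$, we get $\E[\mathbf 1_{\cG_t}\|PB_t\|_F^2]\le2\,\tail_i$. The projection $I-P$ has rank at most $i+s_0$, so $\|(I-P)B_t\|_F^2\le(i+s_0)\lambda_t^2$ on $\cG_t$. Adding the two bounds proves (c). \qed

\subsection{Proof of Lemma \ref{lem:apply}}

The recursive calls must avoid vectors of length $n$, so we run the recursion in compressed coordinates. Let $R_t$ consist of the rows of $R$, followed by one coordinate row for each nonzero of $H_0,\dots,H_{t-1}$. Define $S_t$ in the same way from $S$ and $G_0,\dots,G_{t-1}$. Both have at most $s_t$ rows. Let $\hat A_t=R_tAS_t^\top$. Its four blocks are submatrices of $RAS^\top$, $RA$, $AS^\top$ and $A$, with each row and column repeated at most $t\le L$ times. They can be extracted within the stated preprocessing time. If a coordinate occurs more than once, we keep only its first occurrence. The first three blocks then have $O(s_0s_t)$ entries, and the last has at most $s_t\min\{s_t,\rho\}$ nonzeros. So a product with $\hat A_t$ or $\hat A_t^\top$ takes $O(N_t)$ time.

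We show by induction that $Z_t=S_t^\top\hat Z_tR_t$ for a suitable $\hat Z_t$, starting from $\hat Z_0=(RAS^\top)^\dagger$. Let $\hat A=\hat A_{t+1}$, and let $\hat Z$ be $\hat Z_t$ padded with zeros, so that $Z_t=S_{t+1}^\top\hat ZR_{t+1}$. There are diagonal matrices $\hat G$ and $\hat H$ with $G_t=S_{t+1}^\top\hat GS_{t+1}$ and $H_t=R_{t+1}^\top\hat HR_{t+1}$. Moreover,
\begin{gather*}
(I-Z_tA)S_{t+1}^\top=S_{t+1}^\top(I-\hat Z\hat A),\qquad
R_{t+1}(I-AZ_t)=(I-\hat A\hat Z)R_{t+1},\\
R_{t+1}B_tS_{t+1}^\top=\hat A-\hat A\hat Z\hat A.
\end{gather*}
The claim for $t+1$ therefore holds with
\[
\hat Z_{t+1}=\hat Z+(I-\hat Z\hat A)\hat Y(I-\hat A\hat Z),\qquad
\hat Y=\frac4{3\lambda_t^2}\hat G(\hat A-\hat A\hat Z\hat A)^\top\hat H.
\]
To apply $\hat Z_{t+1}$ to a vector $v$, compute
\begin{equation}\label{eq:three}
w=\hat Y(v-\hat A\hat Zv),\qquad\hat Z_{t+1}v=w+\hat Z(v-\hat Aw).
\end{equation}
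This takes three products with $\hat Z_t$ or $\hat Z_t^\top$, one of them inside $\hat Y$, and $O(N_{t+1})$ further operations. The transpose $\hat Z_{t+1}^\top$ has the same form, with $\hat Z$, $\hat A$ and $\hat Y$ transposed. So the cost $\tau_t$ of a product with $\hat Z_t$ or its transpose satisfies $\tau_0=O(N_0)$ and $\tau_{t+1}\le3\tau_t+O(N_{t+1})$. The outer products with $R_t$ and $S_t$ are made once and take $\tilde O(n)$ time. \qed

\section{Positive Semidefinite Linear Systems}

\begin{theorem}[Multilevel solver for psd systems]\label{thm:psd}
There is an algorithm that, given a psd matrix $A$, $b\in\range(A)$ and $\epsilon$, returns an $\epsilon$-solution, and whose expected running time is
\[
\tilde O\Big(\big(n^2+\max_{i>k}i^2\sqrt{\sigma_i/\sigma_r}\,\big)\log(1/\epsilon)\Big)+O(k^\omega)\qquad\text{for every }k\ge1.
\]
\end{theorem}

Theorem \ref{t:psd} follows from \eqref{eq:weak} with $p=1/4$.

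\begin{proof}
Pad with zeros so that $n$ is a power of two. Let $K=A^{1/2}$, which is used only in the analysis. For a matrix $Z_t$ we now define
\[
F_t=I-Z_tA,\qquad B_t=KF_t,\qquad M_t=B_t^\top B_t=F_t^\top AF_t.
\]
Products with $M_t$ do not need $K$. Expanding gives $M_t=A-A\bar Z_tA$, where $\bar Z_t=Z_t+Z_t^\top-Z_t^\top AZ_t$. So refinement with $\bar Z_t$ halves the residual as soon as $\|B_t\|\le\sqrt{\sigma_r}/2$. We use $\bar Z_t$ in the refinement loop of Algorithm \ref{alg:multi}, and change the rest as follows.

\emph{Initial deflation.} Take $Z_0=S^\top(SAS^\top)^\dagger S$. Then $B_0=(I-QQ^\top)K$, where $Q$ is an orthonormal basis of $\range(KS^\top)$. By \eqref{eq:range} applied to $K$, Lemma \ref{lem:base} holds with the tails of $K$. We obtain $\lambda_0$ as the square root of the power method estimate for $M_0$.

\emph{One level.} No row sampling is needed. Since we cannot multiply by $B_t^\top$, we equalize the column norms of $B_t$ instead of estimating them. Let $\Phi_t$ be a fresh randomized Hadamard transform, that is, the orthogonal Hadamard matrix times a diagonal matrix of random signs. By Hoeffding's inequality applied to each entry of $B'=B_t\Phi_t^\top$, w.h.p.
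\[
\|B'_{:,j}\|^2\le10\|B_t\|_F^2\ln(n)/n\qquad\text{for all }j.
\]
The matrix $M'=B'^\top B'$ satisfies $\|M'_{j,:}\|\le\lambda_t\|B'_{:,j}\|$. For a $(1,3)$-embedding $\Pi$, the number $\zeta=4\,\mathrm{tr}(\Pi M_t\Pi^\top)$ is computable, and by \eqref{eq:rows} it w.h.p.\ lies between $\|B_t\|_F^2$ and $9\|B_t\|_F^2$. So Lemma \ref{lem:cubic} applies to $B'$ and $M'$ with the weights $u_j=20\zeta\ln(n)/n$. Draw $G_t\sim\Samp(u,\lambda_t)$, put $\tilde G_t=\frac4{3\lambda_t^2}\Phi_t^\top G_t\Phi_t$, and set
\[
Z_{t+1}=Z_t+F_t\tilde G_tF_t^\top(I-AZ_t).
\]
Then $F_{t+1}=F_t(I-\tilde G_tM_t)$, and hence $B_{t+1}\Phi_t^\top=B'(I-\frac4{3\lambda_t^2}G_tM')$. The norms in Lemma \ref{lem:cubic} do not change under multiplication by an orthogonal matrix on the right. The proof of Lemma \ref{lem:levels} therefore applies with $K$ in place of $A$ and without $H_t$, where $\cG_t'$ now requires the two bounds above on $\|B'_{:,j}\|$ and $\zeta$.

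\emph{Cost.} Let $S_t$ stack $S$ and the sampled rows of $\Phi_0,\dots,\Phi_{t-1}$, and let $s_t$ be its number of rows. It can be applied to a vector in $\tilde O(n)$ time, so $\hat A_t=S_tAS_t^\top$ can be formed in $\tilde O(n^2)$ time. As in the proof of Lemma \ref{lem:apply}, $Z_t=S_t^\top\hat Z_tS_t$, and $\hat Z_t$ obeys the same recursion as $Z_t$, with $\hat A_{t+1}$ in place of $A$ and a diagonal matrix in place of $\tilde G_t$. Three recursive calls again suffice:
\begin{align*}
Z_{t+1}v&=w+Z_t(v-Aw), & w&=\tilde G_tF_t^\top(v-AZ_tv),\\
Z_{t+1}^\top v&=w'+Z_t^\top(v-Aw'), & w'&=F_t\tilde G_tF_t^\top v.
\end{align*}
So Lemma \ref{lem:apply} holds with $N_t=s_t^2$ and $\tilde O(n^2)$ preprocessing.

The argument of Section \ref{s:pf-multi} now applies to the singular values $\sqrt{\sigma_i}$ of $K$, with $\phi(i)=i^2$ and with $n^2$ in place of $\nnz(A)+n$.
\end{proof}

\section{Least Squares Regression}\label{s:ls}

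Inconsistent systems reduce to consistent ones through the standard augmented matrix.

\begin{corollary}
Let $b\in\R^n$ be arbitrary, and suppose that a number $\mu\in[\sigma_r/2,\sigma_r]$ is given. Then $\tilde x$ with $\|A(\tilde x-A^\dagger b)\|\le\epsilon\|b\|$ can be found within the time bound of Theorem \ref{thm:flat}, and also within the first time bound of Theorem \ref{t:multi}.
\end{corollary}
\begin{proof}
The system
\[
\begin{bmatrix}\mu I&A\\A^\top&0\end{bmatrix}\begin{bmatrix}y\\x\end{bmatrix}=\begin{bmatrix}b\\0\end{bmatrix}
\]
is consistent, with solution $x=A^\dagger b$ and $y=(b-Ax)/\mu$. Its positive singular values are $\mu$, with multiplicity $n-r$, and $\sqrt{\sigma_i^2+\mu^2/4}\pm\mu/2\in[\sigma_i/2,2\sigma_i]$ for $i\le r$. Its averaged condition number with indices $(2k,p)$ is thus at most $4\bar\kappa_{k,p}$. Compute an $(\epsilon/2)$-solution $(y,\tilde x)$, and let $P=AA^\dagger$. Then
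\[
\|A(\tilde x-A^\dagger b)\|=\|P(\mu y+A\tilde x-b)-\mu Py\|\le\|\mu y+A\tilde x-b\|+\|A^\top y\|\le\epsilon\|b\|.\qedhere
\]
\end{proof}

\section{Consequences of a Smaller Exponent}\label{s:barrier}

The quantity $i^2\sigma_i/\sigma_r$ in Theorem \ref{thm:multi} is the cost per digit of CG on a dense $i\times i$ system with condition number $\sigma_i/\sigma_r$. Such a system can be placed inside a larger one with a small averaged condition number. This simple padding argument explains the exponents in Theorem \ref{t:multi}.

\begin{proposition}
Fix $p>0$ and $\epsilon$. Suppose that every nonsingular $n\times n$ system can be solved to accuracy $\epsilon$ in time $\tilde O(n^2\bar\kappa_{0,p})$. Then every $m\times m$ system whose singular values lie in a given interval $[1,\kappa]$ can be solved to accuracy $\epsilon$ in time $m^2\kappa^{2p}\,\mathrm{polylog}(m\kappa)$. If instead the time $\tilde O(n\rho\,\bar\kappa_{0,p})$ is achievable for matrices with at most $\rho$ nonzeros per row, then the conclusion holds with $m^2\kappa^{p}\,\mathrm{polylog}(m\kappa)$.
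\end{proposition}
\begin{proof}
Given the $m\times m$ matrix $C$, let $A=\mathrm{diag}(C,I)$ have dimension $n=m+\lceil m\kappa^p\rceil$, and pad the right-hand side with zeros. Then $\sigma_n=1$, $\bar\kappa_{0,p}^{\,p}\le(m\kappa^p+n)/n\le2$ and $\rho\le m$. The first $m$ coordinates of an $\epsilon$-solution for $A$ form an $\epsilon$-solution for $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ17} Z.~Allen-Zhu. Katyusha: The first direct acceleration of stochastic gradient methods. In \emph{STOC}, 2017. Full version: arXiv:1603.05953.

\bibitem{Simons26} N.~Amsel et al. Linear systems and eigenvalue problems: Open questions from a Simons workshop. arXiv:2602.05394, 2026.

\bibitem{AL86} O.~Axelsson and G.~Lindskog. On the rate of convergence of the preconditioned conjugate gradient method. \emph{Numerische Mathematik}, 48:499--523, 1986.

\bibitem{AV89} O.~Axelsson and P.~S. Vassilevski. Algebraic multilevel preconditioning methods I. \emph{Numerische Mathematik}, 56:157--177, 1989.

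\bibitem{CW09} K.~L. Clarkson and D.~P. Woodruff. Numerical linear algebra in the streaming model. In \emph{STOC}, 2009.

\bibitem{Coh16} M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.

\bibitem{CNW16} M.~B. Cohen, J.~Nelson, and D.~P. Woodruff. Optimal approximate matrix product in terms of stable rank. In \emph{ICALP}, 2016.

\bibitem{CSSS11} A.~Cotter, O.~Shamir, N.~Srebro, and K.~Sridharan. Better mini-batch algorithms via accelerated gradient methods. In \emph{NeurIPS}, 2011.

\bibitem{DEM26} M.~Derezi\'nski, E.~N. Epperly, and R.~A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.

\bibitem{DLNR24} M.~Derezi\'nski, D.~LeJeune, D.~Needell, and E.~Rebrova. Fine-grained analysis and faster algorithms for iteratively solving linear systems. arXiv:2405.05818, 2024.

\bibitem{DMY25} M.~Derezi\'nski, C.~Musco, and J.~Yang. Faster linear systems and matrix norm approximation via multi-level sketched preconditioning. In \emph{SODA}, 2025. arXiv:2405.05865.

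\bibitem{DS26} M.~Derezi\'nski and A.~Sidford. Approaching optimality for solving dense linear systems with low-rank structure. In \emph{SODA}, 2026. arXiv:2507.11724.

\bibitem{DY24} M.~Derezi\'nski and J.~Yang. Solving dense linear systems faster than via preconditioning. In \emph{STOC}, 2024. arXiv:2312.08893.

\bibitem{DRVW06} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang. Matrix approximation and projective clustering via volume sampling. In \emph{SODA}, 2006.

\bibitem{HMT11} N.~Halko, P.-G. Martinsson, and J.~A. Tropp. Finding structure with randomness: Probabilistic algorithms for constructing approximate matrix decompositions. \emph{SIAM Review}, 53(2):217--288, 2011.

\bibitem{IMH82} O.~H. Ibarra, S.~Moran, and R.~Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{Journal of Algorithms}, 3(1):45--56, 1982.

\bibitem{JZ13} R.~Johnson and T.~Zhang. Accelerating stochastic gradient descent using predictive variance reduction. In \emph{NeurIPS}, 2013.

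\bibitem{KW92} J.~Kuczy\'nski and H.~Wo\'zniakowski. Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start. \emph{SIAM Journal on Matrix Analysis and Applications}, 13(4):1094--1122, 1992.

\bibitem{LS13} Y.~T. Lee and A.~Sidford. Efficient accelerated coordinate descent methods and faster algorithms for solving linear systems. In \emph{FOCS}, 2013.

\bibitem{Nak20} Y.~Nakatsukasa. Fast and stable randomized low-rank matrix approximation. arXiv:2009.11392, 2020.

\bibitem{NN13} J.~Nelson and H.~L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. In \emph{FOCS}, 2013.

\bibitem{OpenAI26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{PS91} V.~Pan and R.~Schreiber. An improved Newton iteration for the generalized inverse of a matrix, with applications. \emph{SIAM Journal on Scientific and Statistical Computing}, 12(5):1109--1130, 1991.

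\bibitem{Pass26} R.~Pass. Matrix multiplication from polynomial packings: A constructive and elementary proof of $\omega\le9/4$. arXiv:2610.28627, 2026.

\bibitem{PPNM25} N.~Pritchard, T.~Park, Y.~Nakatsukasa, and P.-G. Martinsson. IterativeCUR: Large rank-adaptive approximation from a small recycled sketch. arXiv:2509.21963, 2025.

\bibitem{ST14} D.~A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM Journal on Matrix Analysis and Applications}, 35(3):835--885, 2014.

\bibitem{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\end{thebibliography}

\end{document}
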